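# One decoding lemma for interference and X networks with feedback or full-duplex cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdoli, Ghasemi and Khandani proved six degrees-of-freedom bounds for interference and X networks without instantaneous channel knowledge at the transmitters. Their proof uses a family of multi-phase schemes. We derive all six bounds from one transmission rule and one short rank argument. Each bound is read off from the stopping level of a simple random walk. For the full-duplex X channel, a new opening slot removes the dependence on the number of transmitters and strictly improves the bound whenever there are at least three receivers.

## 1. Introduction

### Model

We use the model of [1]. There are $M$ transmitters (TX) and $K$ receivers (RX), each with one antenna:

$$y_j(t)=\sum_i h_{ji}(t)x_i(t)+z_j(t).$$

Inputs have power at most $P$, and the noise is standard complex Gaussian. The gains are i.i.d. with a continuous law. Receivers learn all gains with a delay of one slot.

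In the *interference channel* (IC), $M=K$ and TX $i$ has a message for RX $i$. In the *X channel*, every transmitter has a message for every receiver. There are three settings.

- **Output feedback (OF).** Here $M=K$. TX $i$ sees the past outputs $y_i$, but no gains.
- **Shannon feedback (SF).** This is OF with all past gains also known to the transmitters.
- **Full duplex (FD).** Transmitters know all past gains. TX $i$ also hears $\sum_k\tilde h_{ik}(t)x_k(t)+\tilde z_i(t)$, through further i.i.d. continuous gains that only it knows.

A channel achieves $d$ degrees of freedom (DoF) if it achieves sum rate $(d-o(1))\log P$. Throughout, $c=\lceil K/2\rceil$ and $f=\lfloor K/2\rfloor$.

### The theorem

Given positive integers $r_\ell$, called *widths*, put $q_\ell=\min(r_\ell,K-\ell+1)$. A walk starts at level $n$. At level $\ell$ it stops with probability $1/q_\ell$ and otherwise moves to $\ell+1$. Since $q_K=1$, it stops at some level $N\le K$. The number $e_n=\mathbb E[1/N]$ satisfies

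$$e_n=\frac1{nq_n}+\Big(1-\frac1{q_n}\Big)e_{n+1},\qquad e_K=\frac1K. \tag{1}$$

Write $\alpha_n$, $\beta_n$, $\gamma_n$ for $e_n$ when $r_\ell=\ell-1$, $r_\ell=\ell$, $r_\ell=2$, respectively.

**Theorem.** Let $K\ge3$ for the IC and $M,K\ge2$ for the X channel. In rows 3 and 5, let $w$ be any integer with $2\le w\le c$. Each channel below achieves $1/T$ DoF.

| Row | Channel | Slots per symbol, $T$ |
|---|---|---|
| 1 | IC, FD | $\frac12+\alpha_3$ |
| 2 | X, FD | $\frac14+\gamma_2$ |
| 3 | IC, OF | $\frac1w+(w-1)\alpha_{w+1}$ |
| 4 | X, OF | $\frac{K+1}{2K}$ |
| 5 | IC, SF | $\frac1w+(w-2)\alpha_{w+1}+\beta_{w+1}$ |
| 6 | X, SF | $\frac1{K^2}\big[K+\binom{K-1}2+2(K-1)\beta_2\big]$ |

Row $i$ implies Theorem $i$ of [1], as Section 5 checks against the printed formulas. Five rows give the same bounds as [1]. Row 2 is strictly stronger for every $K\ge3$.

### Previous work

Maddah-Ali and Tse [2] introduced the retransmission of overheard outputs to growing sets of receivers, for the broadcast channel. Maleki, Jafar and Shamai [3] treated the smallest cases with output feedback. The six general bounds are due to Abdoli, Ghasemi and Khandani [1]. Row 4 was found independently by Tandon et al. [4].

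Kang and Choi [5] later used ergodic alignment [6] to obtain $2K/(K+2)$ DoF for the IC from delayed gains alone. This value is at least that of rows 1 and 5. Castanheira, Silva and Gameiro [7] showed that the DoF in that setting are unbounded in $K$.

Kang and Choi also state their value for a form of output feedback. Ergodic alignment, however, works on pairs of slots with matching channel matrices, and in the OF model above the transmitters are not told which slots match. We therefore do not count their result as a proof of row 3. For Theorems 2, 3 and 6 of [1] we know of no proof besides the original.

### What is new

1. **One step serves all settings.** The proof in [1] designs separate general phases for rows 1, 2, 3 and 5, and also imports the broadcast scheme of [2]. Here each active transmitter sends a generic combination of what it holds. Lemma 2 proves that this works, by the specialization method of network coding [8]. The setting affects only the width.
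2. **One count serves all settings.** We count unmet demands instead of symbols. Every phase then obeys (1), which replaces the three recursions solved in the appendices of [1].
3. **The full-duplex X channel needs only two transmitters.** One opening slot replaces the four-case construction of [1] and gives more. It adapts the two-antenna, three-receiver scheme of [2] to separated transmitters, by a change of basis.

The openings for the other five rows are those of [1]. We also justify ignoring the noise, which [1] does by a remark. The proof is self-contained apart from Fano's inequality and random coding.

Section 6 is not needed for the theorem. For a reader who wants only rows 1 and 5, it reduces the Kang–Choi route to the pigeonhole principle.

## 2. Removing the noise

A *linear scheme* is a finite scheme for the noiseless channel. Each input and each decoded value is a linear combination of the node's own symbols and observations, with coefficients depending only on gains the node knows. A node *knows* a quantity if it can compute it in this way almost surely.

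We use throughout that a nonzero polynomial in independent continuous random variables is almost surely nonzero. In particular, every square submatrix of a channel matrix is almost surely invertible.

**Lemma 1.** A linear scheme that delivers $s$ symbols in $\tau$ slots yields $s/\tau$ DoF.

*Proof.* Draw the symbols independently and uniformly from a centred $Q\times Q$ complex grid of spacing $\log P$, where $Q=\lfloor\sqrt P/\log^2P\rfloor$. Run the same linear maps on the noisy channel.

Every input is a linear form in symbols and noise samples, with almost surely finite coefficients that do not depend on $P$. So an input exceeds $\sqrt P$ in modulus with probability $o(1)$. If it would, its transmitter sends $0$ instead. Outside this event, each decoded value is the true symbol plus a linear form in the noise that does not depend on $P$. Rounding to the grid therefore fails with probability $o(1)$.

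By Fano's inequality, each symbol $u$ and its estimate satisfy $I(u;\hat u)\ge(1-o(1))\log P$. Repeat the scheme on successive blocks, and use an independent random outer code for each of the $s$ symbol streams. ∎

## 3. The common step

A *pool* is a finite list of quantities, called entries. To *mix* a pool for $\tau$ slots, designate some transmitters as active. In each slot, each active transmitter sends a linear combination of the entries it holds, and the others are silent. The coefficients are generic, fixed in advance, and known to everyone.

**Lemma 2.** Suppose a node lacks at most $q\tau$ entries of the pool. Suppose these entries can be assigned to active transmitters that hold them, at most $\tau$ to each. Then the node can decode the pool from the outputs and gains of any $q$ prescribed antennas in each slot.

*Proof.* Subtracting the known entries leaves a linear system in the missing ones. We show that it has full column rank.

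List the missing entries transmitter by transmitter, and deal them cyclically to the $\tau$ slots. Each slot gets at most $q$ entries, all assigned to different transmitters. Give each entry its own antenna in its slot. In that slot, set to $1$ the entry's coefficient at its transmitter and the gain from that transmitter to that antenna. Set all other coefficients and gains to $0$.

Every missing entry is now itself an output. So some maximal minor is a nonzero polynomial in the coefficients and gains. For generic coefficients it remains a nonzero polynomial in the gains. ∎

A *load of level $n$* has one pool for each $n$-set $S$ of receivers. Every receiver in $S$ lacks $d$ entries of that pool, with the same $d$ for all $S$. We use three terms.

- The *demand* of the load is $D=n\binom Kn d$.
- The load has *width $r$* if, for every $S$ and $j\in S$, the entries that RX $j$ lacks can be split equally among $r$ active transmitters that hold them.
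- The load is *delivered* when, for every $S$, each receiver in $S$ knows the pool of $S$.

All counts below are rational multiples of the number of copies of a scheme that we run. We run enough copies to make them integers.

**Lemma 3.** Let a load have level $n$, demand $D$ and width $r$, and put $q=\min(r,K-n+1)$. In $D/(nq)$ slots, its delivery reduces to the delivery of a load of level $n+1$ and demand $(1-1/q)D$. If $q=1$, nothing remains to deliver.

*Proof.* Mix each pool for $d/q$ slots, which takes $D/(nq)$ slots in all. In each slot of $S$, name $q-1$ receivers outside $S$ as *witnesses*, using all outsiders equally often. Put the output of witness $k$ into the pool of $S\cup\{k\}$.

Once these new pools are delivered, each receiver in $S$ has $q$ outputs of every slot of $S$, counting its own. It decodes by Lemma 2.

Each slot creates $q-1$ entries. Each entry is known to its witness and lacked by the $n$ receivers of $S$. So the new demand is $\frac D{nq}(q-1)n$. ∎

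In a load produced this way, the pool of a set $S$ consists of equal groups $G_k$, one for each $k\in S$. The group $G_k$ consists of outputs of RX $k$ in the slots of $S\setminus\{k\}$. The width depends on who holds these groups. We use four types, where $n=|S|$.

| Type | Setting | Active TXs | $G_k$ is held by | Width |
|---|---|---|---|---|
| A | OF or SF | those of $S$ | TX $k$ | $n-1$ |
| A′ | FD, IC | those of $S$ | all TXs of $S\setminus\{k\}$ | $n-1$ |
| B | SF | those of $S$ | all TXs of $S$ | $n$ |
| C | FD | TX 1, TX 2 | both | $2$ |

For the width of A′, assign $G_k$ to the cyclic successor of $k$ in $S$. The other widths are immediate.

Lemma 3 preserves each type.

- **A.** The output of witness $k$ is fed back to TX $k$.
- **B and C.** The active transmitters know the whole pool. With the delayed gains they compute the witnesses' outputs. In type B, the witness's own transmitter gets that output by feedback.
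- **A′.** TX $k$ lacks only $G_k$, which has $d/(n-1)\le d/q$ entries. By Lemma 2, applied to its own single antenna, it learns $G_k$ during the mixing. So all transmitters of $S$ can compute the witnesses' outputs.

Iterating Lemma 3 gives exactly the recursion (1) for the number of slots per unit of demand. This proves the following.

**Corollary.** A load of level $n$ and demand $D$ can be delivered in $\alpha_nD$ slots if it has type A or A′, in $\beta_nD$ slots if it has type B, and in $\gamma_nD$ slots if it has type C.

## 4. Proof of the theorem

By Lemma 1, it suffices to give linear schemes that use $T$ slots per symbol. Each is a short opening followed by the Corollary.

For Shannon feedback we use an observation from [1].

> (∗) Suppose $w$ transmitters, including TX $j$, each send one fresh symbol in a slot. Under SF, once RX $j$ knows $w-1$ outputs of that slot, TX $j$ knows all $w$ symbols.

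Indeed, TX $j$ sees everything RX $j$ sees. It subtracts its own symbol and inverts a $(w-1)\times(w-1)$ matrix of gains.

**Row 3.** Use one slot for each $w$-set $S$ and each ordered list of $w-1$ distinct witnesses outside $S$. Such lists exist because $2w-1\le K$. In this slot each transmitter of $S$ sends a fresh symbol.

A receiver in $S$ can decode all $w$ symbols from its own output and those of the witnesses. Put the output of witness $k$ into the pool of $S\cup\{k\}$. This gives a type A load of level $w+1$, with demand $w-1$ per symbol. Hence $T=1/w+(w-1)\alpha_{w+1}$.

**Row 1.** Use the same opening with $w=2$. The two active transmitters hear each other's symbol, so both can compute the witness's output. The load has type A′, and $T=\frac12+\alpha_3$.

**Row 5.** Use the opening of row 3. First deliver the outputs of the first $w-2$ witnesses of each slot. They form a type A load with demand $w-2$ per symbol.

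By (∗), the transmitters of $S$ can now compute the output of the last witness. That witness's own transmitter has it by feedback. So the remaining outputs form a type B load with demand $1$ per symbol. Hence $T=1/w+(w-2)\alpha_{w+1}+\beta_{w+1}$.

**Row 4.** In slot $j=1,\dots,K$, every transmitter sends a fresh symbol for RX $j$. It suffices to deliver the pool $(y_j(k),y_k(j))$ to each pair $\{j,k\}$, since RX $j$ then has all $K$ outputs of slot $j$. This is a type A load of level $2$, and it takes one slot per pair. Hence $K^2T=K+\binom K2$.

**Row 6.** Run the opening of row 4 a total of $K$ times, with fresh symbols. In run $k$, deliver only the $\binom{K-1}2$ pools whose pairs avoid $k$. Each RX $j$ with $j\ne k$ then has $K-1$ outputs of slot $j$. By (∗), TX $j$ can compute $y_k(j)$. It also has $y_j(k)$ by feedback.

Each pair $\{j,k\}$ now has four undelivered entries. Two come from run $k$ and are held by TX $j$. Two come from run $j$ and are held by TX $k$. Each of the two receivers lacks one entry from each run. So this load has level $2$, width $2$ and demand $2K(K-1)$.

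Mix it with TX $j$ and TX $k$ active. They learn each other's inputs from their feedback, so the next load has type B. By Lemma 3 and (1), the cost per unit of demand is $\beta_2$. Therefore

$$K^3T=K\Big[K+\binom{K-1}2\Big]+2K(K-1)\beta_2 .$$

**Row 2.** Only TX 1 and TX 2 are used. Spend one slot on each pair $\{j,k\}$ of receivers. Let $u=(u_1,u_2)$ be fresh symbols for RX $j$, and let $v=(v_1,v_2)$ be fresh symbols for RX $k$. TX $i$ owns $u_i$ and $v_i$, and sends $x_i=u_i+v_i$.

Let $g$ and $h$ be the row vectors of gains to RX $j$ and RX $k$. Then

$$y_j=gu+gv,\qquad y_k=hu+hv .$$

Suppose both receivers learn $hu$ and $gv$. Then RX $j$ has $gu$ and $hu$, and so has $u$. Likewise RX $k$ has $v$.

Neither transmitter knows $hu$ or $gv$. But each has heard the other's input, so TX $i$ knows $s_i$, where

$$s_1=\frac{hu}{h_2}+\frac{gv}{g_2}=x_2+\frac{h_1}{h_2}u_1+\frac{g_1}{g_2}v_1,$$

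$$s_2=\frac{hu}{h_1}+\frac{gv}{g_1}=x_1+\frac{h_2}{h_1}u_2+\frac{g_2}{g_1}v_2 .$$

The pair $(s_1,s_2)$ determines $(hu,gv)$, because $g_1h_2\ne g_2h_1$ almost surely.

The pools $(s_1,s_2)$ form a load of level $2$ and width $2$, with demand $1$ per symbol. During its mixing the two transmitters hear each other's inputs, so the next load has type C. Hence $T=\frac14+\gamma_2$. ∎

## 5. Comparison with the formulas of [1]

This section only evaluates the walk. We use one fact repeatedly: if $q_\ell=K-\ell+1$ for all $\ell\ge n$, a walk that reaches level $n$ stops uniformly on $\{n,\dots,K\}$. Row 4 needs no evaluation.

### Rows 1 and 3

As in [1], put

$$a=\frac1{c-1}\Big(\frac1f\sum_{\ell=c+1}^K\frac1\ell-\frac1{2c}\Big).$$

We claim that

$$\alpha_{w+1}=\frac1{2w}+(w-1)a\qquad(2\le w\le c). \tag{2}$$

For $w=c$ the stopping level is uniform, and (2) is the definition of $a$. For $w<c$ we have $q_{w+1}=w$, so (1) and downward induction give

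$$\alpha_{w+1}=\frac1{w(w+1)}+\frac{w-1}w\Big(\frac1{2(w+1)}+wa\Big)=\frac1{2w}+(w-1)a .$$

Row 1 thus reads $T=\frac34+a$, which is Theorem 1 of [1]. Row 3 reads

$$T=\varphi(w):=\frac12+\frac1{2w}+a(w-1)^2 .$$

Theorem 3 of [1] takes the larger value of $1/\varphi$ at two particular positive integers. We check that $1/\varphi(w)$ is achievable for every positive integer $w$.

The case $w=1$ is trivial. For $w>c$, it suffices that $\varphi$ is nondecreasing from $c$ on. By convexity, $\alpha_{c+1}\ge2/(c+1+K)\ge2/(3c+1)$, so $a\ge1/(2c(3c+1))$. Hence, for $w\ge c\ge2$,

$$\varphi(w+1)-\varphi(w)=a(2w-1)-\frac1{2w(w+1)}\ge\frac1{2c}\Big(\frac{2c-1}{3c+1}-\frac1{c+1}\Big)\ge0 .$$

### Rows 5 and 6

For $\beta$, we have $q_\ell=\ell$ when $\ell\le f$, and $q_\ell=K-\ell+1$ afterwards. So $\beta_m=\frac1{K-m+1}\sum_{\ell=m}^K\frac1\ell$ for $m>f$.

For $2\le m\le\ell\le f+1$, the walk from $m$ reaches $\ell$ with probability $(m-1)/(\ell-1)$. Put $\sigma=\frac1{fc}\sum_{\ell=f+1}^K\frac1\ell$. Since $\frac1{\ell^2(\ell-1)}=\frac1{\ell-1}-\frac1\ell-\frac1{\ell^2}$, we get, for $2\le m\le f+1$,

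$$\beta_m=(m-1)\Big[\sum_{\ell=m}^f\frac1{\ell^2(\ell-1)}+\sigma\Big]=1-(m-1)\Big[\frac1f+\sum_{\ell=m}^f\frac1{\ell^2}-\sigma\Big].$$

In the notation of [1], these formulas and (2) say that $m\beta_m=1/\underline{\mathsf{DoF}}_m^{\rm ICSF}$ and $w\alpha_{w+1}=1/\underline{\mathsf{DoF}}_w^{\rm ICOF}$. Row 5, optimized over $w$, is therefore Theorem 5 of [1].

Substituting $\beta_2$ in row 6 gives Theorem 6 of [1]:

$$K^2T=\frac{K^2+7K-6}2-2(K-1)\Big[\frac1f+\sum_{\ell=1}^f\frac1{\ell^2}-\sigma\Big].$$

### Row 2

Put $p=\min(c,M-1)$. Theorem 2 of [1] claims $1/T_0$ DoF, where

$$T_0=\frac1p-1+\sum_{\ell=1}^{p-1}\frac1{\ell^2}+\sum_{\ell=p}^K\frac{\lambda_\ell}\ell,\qquad
\lambda_\ell=\begin{cases}\dfrac1{c(f+1)},&M>c,\\[2mm] \dfrac1{M^2}\Big(1-\dfrac1M\Big)^{\min(\ell,K-M+1)-M},&M\le c.\end{cases}$$

This is $e_1$ for the widths $r_\ell=\min(\ell+1,M)$. Indeed, that walk stops at $\ell<p$ with probability $1/(\ell(\ell+1))$, which gives the first three terms. It reaches $p$ with probability $1/p$. If $M>c$, it then stops uniformly. If $M\le c$, it has $q_\ell=M$ up to level $K-M+1$ and stops uniformly from there. In both cases $\Pr(N=\ell)=\lambda_\ell$ for $\ell\ge p$.

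Increasing the $q_\ell$ makes $N$ stochastically larger, and so lowers $\mathbb E[1/N]$. Thus $T_0$ is smallest when $M>c$. Comparison with the unbounded walk $q_\ell=\ell+1$ also gives

$$T_0\ge\sum_{\ell\ge1}\frac1{\ell^2(\ell+1)}=\frac{\pi^2}6-1>0.64 .$$

Our value is

$$T=\frac14+\sum_{\ell=2}^{K-1}\frac{2^{1-\ell}}\ell+\frac{2^{2-K}}K,$$

which decreases with $K$. The comparison is as follows.

| $K$ | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|
| smallest $T_0$ over $M$ | $3/4$ | $17/24$ | $49/72$ | $>0.64$ |
| our $T$ | $3/4$ | $2/3$ | $31/48$ | $\le307/480<0.64$ |

So $T\le T_0$, strictly for $K\ge3$. This completes the derivation of all six theorems of [1].

**Remark.** For $M=2$ and $K=3$, row 2 gives $3/2$ DoF, and this is optimal. A two-antenna transmitter that holds all messages can simulate the full-duplex links. By [2, Theorem 2], such a transmitter achieves at most $3/2$ DoF to three single-antenna receivers with i.i.d. fading and delayed gains.

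## 6. A pigeonhole shortcut for rows 1 and 5

The bound below, and the idea of pairing slots after the fact, are due to Kang and Choi [5]. Ergodic alignment pairs a channel matrix with a prescribed complementary one, which calls for a symmetry of the fading law. We observe that it is enough to pair slots whose cross gains nearly coincide. This needs neither symmetry nor typicality. Unlike the schemes above, it uses blocks whose length grows with $P$.

**Proposition.** If the transmitters know the past gains, the IC achieves $2K/(K+2)$ DoF.

*Proof.* For an even number $\tau$ of slots, let all transmitters send fresh symbols from the grid of Lemma 1. Round the cross gains $h_{ji}(t)$, $i\ne j$, to a grid of mesh $P^{-1/2}$. Pair off slots whose rounded cross gains all agree.

At most one slot per rounded value is left over. The expected number of distinct values among $\tau$ i.i.d. samples from a countable set is $o(\tau)$. So we can choose $\tau=\tau(P)$ to make the expected fraction of unpaired slots $o(1)$.

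Reserve $K\tau/2$ more slots. For each pair $t,t'$, the transmitters take turns broadcasting their entries of $\Delta=x(t)-x(t')$. With $H=(h_{ji})$, we have, up to noise,

$$y(t)-y(t')-H(t)\Delta=\big(H(t)-H(t')\big)x(t').$$

RX $j$ can compute entry $j$ of the left side. On the right, the off-diagonal terms contribute $o(1)$. The pairing ignored the direct gains, so $h_{jj}(t)-h_{jj}(t')$ is almost surely nonzero and its law does not depend on $P$. Thus RX $j$ recovers $x_j(t')$, and then $x_j(t)$, with errors bounded in probability.

After rounding, the average symbol error probability is $o(1)$. The last paragraph of the proof of Lemma 1 now gives $K\tau/(\tau+K\tau/2)=2K/(K+2)$ DoF. ∎

This scheme has $T=\frac12+\frac1K$. Every $e_n$ is at least $1/K$, and $\alpha_{w+1}\ge1/(2w)$ by (2), since $a>0$. So this $T$ is at most the values in rows 1 and 5.
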